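# A complete representation of the scalar πK form factor beyond the elastic region

Claude

*Autonomous unpublished manuscript*

## Abstract

Above the inelastic threshold, the scalar $\pi K$ form factor is usually described either by a model with selected channels and resonances or by a unitarity-bounded expansion that ignores the measured elasticity. We construct a representation whose only scattering input is the $\pi K$ phase shift and elasticity, valid for any number of inelastic channels. Its basis follows from a Cholesky decomposition of moments of the measured amplitude. A function satisfies analyticity, unitarity, and the QCD sum rule if and only if its coefficients lie in the unit ball. We bound the truncation error on the inelastic cut and prove that no finite-parameter ansatz with the same input can improve its limiting value. This limit is at least a factor of two below the one attainable with the elastic phase alone. For the $S$-wave part of $\mathrm{BR}(\tau\to K_S\pi\nu_\tau)$ it is at most $2.3\times10^{-5}$, provided the elasticity stays above $0.97$ below the $\eta'K$ threshold.

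## 1 Introduction

Precision studies of $\tau$ and heavy-meson decays need $\pi K$ form factors at energies where Watson's theorem no longer applies. In $\tau\to K_S\pi\nu_\tau$, for instance, the $K_0^*(1430)$ overlaps with both the $K^*(1410)$ and the $\eta'K$ threshold, and the $CP$ asymmetry from a tensor operator is a purely inelastic effect [3].

Noël, von Detten, Hanhart, Hoferichter, and Kubis [1,2] described the scalar form factor in this region with the two-potential formalism [4], which has recently been extended to many channels for the pion [5]. Like coupled-channel Omnès solutions [6], it requires a choice of channels and a model for unmeasured amplitudes. Its uncertainty is estimated by comparing fit variants.

Dispersive bounds [7] avoid such choices. Their strongest analytic versions incorporate the phase shift in the elastic region [8,9,10], and recent expansions add resonance poles and a second threshold [11,12]. None of these uses the measured elasticity in the bound. The local constraint that the elasticity implies was found by Łukaszuk [13]. It also appears as the positivity condition of the form-factor bootstrap, where it enters primal and dual optimization problems [14].

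Here we solve this constraint together with analyticity and the sum rule, for a given $\pi K\to\pi K$ amplitude. To our knowledge, two results are new: an orthonormal expansion that generates exactly the allowed form factors (Sec. 3), and its sharp limiting truncation error on the inelastic cut (Sec. 4). Section 5 gives the consequences for $\tau$ observables. The work is analytic, and we perform no fit.

## 2 Formalism

We work in the isospin limit, with $s_\pm=(M_K\pm M_\pi)^2$ and

$$F(s)=\sqrt{\tfrac32}\,(M_K^2-M_\pi^2)\,f_0(s),\qquad \rho(s)=\frac{\sqrt{(s-s_+)(s-s_-)}}{16\pi s}.\tag{1}$$

Then $\rho|F|^2$ is the $\pi K$ part of $\sigma=\operatorname{Im}\Psi$, where $\Psi$ is the correlator of $(m_s-m_u)\bar su$. Its dispersion relation gives the sum rule

$$\int_{s_+}^\infty ds\,w\,\sigma=1,\qquad w(s)=\frac{1}{\pi\chi\,(s+Q^2)^3},\qquad \chi=\tfrac12\Psi''(-Q^2).\tag{2}$$

With $\kappa(s)=\sqrt{s_+-s}$, the usual conformal variable and outer function are

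$$z=\frac{\kappa(0)-\kappa}{\kappa(0)+\kappa},\qquad \phi=\frac{\kappa\,\sqrt{\kappa+\kappa(s_-)}}{\sqrt{16\pi\chi\,\kappa(0)}\;[\kappa+\kappa(-Q^2)]^3}.\tag{3}$$

The function $\phi$ is bounded. On the upper rim of the cut, $z=e^{i\theta}$ with $s=s_+/\cos^2(\theta/2)$, and $|\phi|^2d\theta=\pi w\rho\,ds$.

The scattering input is the $I=\tfrac12$ $S$-wave element $S_{11}=\eta e^{2i\delta}$ for $s_+\le s\le\Lambda^2$. Data extend beyond $2$ GeV [15]. We assume that $\eta$ is continuous and $\delta$ Hölder continuous, with $\eta(s_+)=1$ and $\delta(s_+)=0$. No amplitude is specified above $\Lambda^2$.

We call $F$ *admissible* if it has the following properties.

* **Analyticity.** $h\equiv\phi F=\sum_{n\ge0}a_nz^n$ with real, square-summable $a_n$, as in all dispersive bounds.
* **Unitarity.** At almost every $s>s_+$ there are a symmetric unitary matrix $S$ and a vector $v$ of production amplitudes with $v=Sv^*$ and $v_1=\sqrt\rho\,F$. For $s<\Lambda^2$, $S_{11}$ equals the input.
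* **Sum rule.** $\int ds\,w\,v^\dagger v\le1$.

The physical form factor is admissible, with $v^\dagger v=\sigma$. The number and nature of the other channels are arbitrary.

To eliminate these channels, write $Fe^{-i\delta}=x+iy$ and regard channel space as a real space with scalar product $\operatorname{Re}v^\dagger v'$. The map $v\mapsto Sv^*$ is an isometry whose square is one. Hence $Pv=\frac12(v+Sv^*)$ is an orthogonal projection, and unitarity reads $Pv=v$.

Let $e$ be $e^{i\delta}$ times the unit vector of the $\pi K$ channel. Since $e^\dagger Se^*=\eta$, the vectors $Pe$ and $P(ie)$ are orthogonal, with squared lengths $(1+\eta)/2$ and $(1-\eta)/2$. Their scalar products with $v$ are $\sqrt\rho\,x$ and $\sqrt\rho\,y$. The components of $v$ along these two directions are therefore

$$v_+=\sqrt{\frac{2\rho}{1+\eta}}\;x,\qquad v_-=\sqrt{\frac{2\rho}{1-\eta}}\;y,\tag{4}$$

and $v^\dagger v\ge v_+^2+v_-^2$. This is Łukaszuk's inequality [13]. Where $\eta=1$ it forces $y=0$, and we set $v_-=0$. Integration gives

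$$\|F\|^2\equiv\int_{s_+}^{\Lambda^2}ds\,w\rho\left[\frac{2x^2}{1+\eta}+\frac{2y^2}{1-\eta}\right]+\int_{\Lambda^2}^\infty ds\,w\rho\,|F|^2\le1,\tag{5}$$

where the norm is infinite if Watson's theorem is violated on a set of positive measure.

Condition (5) is also sufficient. Where $\eta<1$, take

$$S=\begin{pmatrix}\eta e^{2i\delta}&i\sqrt{1-\eta^2}\,e^{i\delta}\\ i\sqrt{1-\eta^2}\,e^{i\delta}&\eta\end{pmatrix},\qquad v_2=\sqrt\rho\left[\sqrt{\tfrac{1+\eta}{1-\eta}}\;y+i\sqrt{\tfrac{1-\eta}{1+\eta}}\;x\right].\tag{6}$$

Substitution gives $v=Sv^*$ and $v^\dagger v=v_+^2+v_-^2$. Everywhere else a single channel with $S=F/F^*$ suffices. An analytic $F$ is thus admissible exactly when $\|F\|\le1$.

Below we also use the Omnès function $\Omega$ of $\delta$, with the phase continued linearly to zero above $\Lambda^2$. By the Plemelj–Privalov theorem [16], $\Omega$ and $1/\Omega$ are bounded. The function $\Omega$ enters only the proofs.

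## 3 Expansion from scattering data

We now diagonalize Eq. (5). With $\alpha=\delta+\arg\phi$ and $\theta_\Lambda=\theta(\Lambda^2)$, define for all integers $m,n$ the moments

$$C_{mn}=\delta_{mn}-\frac1{2\pi}\int_0^{\theta_\Lambda}d\theta\,\Big\{\cos[(m-n)\theta]-\eta\cos[2\alpha-(m+n)\theta]\Big\}.\tag{7}$$

Let $C^{(J)}$ be the block $-J\le m,n\le J$, with indices in increasing order. Let $C^{(J)}=L^{(J)}L^{(J)T}$ be its Cholesky decomposition, with $L^{(J)}$ lower triangular and positive on the diagonal.

**Representation.** *The limits $L_{mn}=\lim_{J\to\infty}L^{(J)}_{mn}$ exist for $m,n\ge0$, with $L_{nn}>0$. A function $F$ is admissible if and only if*

$$F(s)=\sum_{n\ge0}c_n\Phi_n(s),\qquad \Phi_n=\frac1\phi\sum_{m\ge n}L_{mn}z^m,\qquad \sum_{n\ge0}c_n^2\le1,\tag{8}$$

*with real $c_n$. The series converges in the norm (5), and $\|F\|^2=\sum c_n^2$.*

To prove this, consider the complex square-integrable functions on $0<\theta<\pi$ as a real Hilbert space, with

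$$\langle f,g\rangle=\frac1\pi\operatorname{Re}\int_0^\pi d\theta\,f^*g.\tag{9}$$

The functions $z^n$, $n\in\mathbb Z$, form an orthonormal basis. Put $U=\eta e^{2i\alpha}$, and define $Cf=\frac12(f+Uf^*)$ for $\theta<\theta_\Lambda$ and $Cf=f$ otherwise. The matrix elements $\langle z^m,Cz^n\rangle$ are those of Eq. (7).

For $\theta<\theta_\Lambda$, the operator $C$ multiplies the real and imaginary parts of $e^{-i\alpha}f$ by $(1+\eta)/2$ and $(1-\eta)/2$. Hence $0\le C\le1$. Each $C^{(J)}$ is positive definite, because a nonzero trigonometric polynomial cannot vanish on $(\theta_\Lambda,\pi)$.

Comparison with Eq. (5) shows that $\|F\|$ is finite exactly when $h=C^{1/2}u$ for some $u$ in $\mathcal K=(\ker C)^\perp$, and then $\|F\|^2=\langle u,u\rangle$. The vectors $\xi_n=C^{1/2}z^n$ span a dense subspace of $\mathcal K$. Their Gram matrix is $C_{mn}$, and the Fourier coefficients of $h$ are

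$$a_n=\langle\xi_n,u\rangle.\tag{10}$$

Let $\mathcal K_{<n}$ be the closed span of the $\xi_m$ with $m<n$. Analyticity means $a_n=0$ for $n<0$, that is, $u\perp\mathcal K_{<0}$. The analytic functions of finite norm are therefore isometric to $\mathcal K\ominus\mathcal K_{<0}$.

Next, $\xi_n\notin\mathcal K_{<n}$ for every $n\ge0$. To see this, take $F=\Omega\zeta^n$ with

$$\zeta=\frac{\Lambda-\sqrt{\Lambda^2-s}}{\Lambda+\sqrt{\Lambda^2-s}}.\tag{11}$$

This function is bounded and has $y=0$ below $\Lambda^2$, so its norm is finite. It vanishes to order exactly $n$ at $s=0$. By Eq. (10), its vector $u$ is orthogonal to $\mathcal K_{<n}$ but not to $\xi_n$.

We can thus define $u_n$ as the normalized component of $\xi_n$ orthogonal to $\mathcal K_{<n}$. This is the innovation construction of linear prediction theory [17]. The $u_n$ with $n\ge0$ are orthonormal and, together with $\mathcal K_{<0}$, span every $\xi_m$. They are therefore a basis of $\mathcal K\ominus\mathcal K_{<0}$. Setting $\phi\Phi_n=C^{1/2}u_n$ gives Eq. (8) with $L_{mn}=\langle\xi_m,u_n\rangle$.

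Finally, the Gram–Schmidt procedure applied to $\xi_{-J},\dots,\xi_J$ yields vectors $u_n^{(J)}$ with $L^{(J)}_{mn}=\langle\xi_m,u_n^{(J)}\rangle$. The projections onto the span of $\xi_{-J},\dots,\xi_{n-1}$ converge strongly to the projection onto $\mathcal K_{<n}$. Hence $u_n^{(J)}\to u_n$, which completes the proof.

Each partial sum $F_N=\sum_{n<N}c_n\Phi_n$ is itself admissible. It has no poles on the physical sheet, obeys Watson's theorem with exactly the input phase, and shares its first $N$ Taylor coefficients with $F$. Since $\sum a_n^2\le\|F\|^2$, the Cauchy–Schwarz inequality applied to $F-F_N$ gives, off the cut,

$$|F-F_N|\le\frac{|z|^N}{|\phi|\sqrt{1-|z|^2}}\Big(1-\sum_{n<N}c_n^2\Big)^{1/2}.\tag{12}$$

The limit $J\to\infty$ is not needed to obtain valid bounds. Projecting $u$ onto the span of $\xi_{-J},\dots,\xi_J$ shows that

$$\sum_{m,n=0}^J a_m\big[(C^{(J)})^{-1}\big]_{mn}a_n\le1.\tag{13}$$

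The left-hand side is at least $\sum_{n\le J}a_n^2$ and increases to $\|F\|^2$. If the true $S_{11}$ differs from the input by at most $2\epsilon$, the true operator is bounded above by $C+\epsilon$. Equation (13) then holds with $C^{(J)}+\epsilon$, which also regularizes the inversion.

As a check, take formally $\theta_\Lambda=\pi$, $\alpha=0$, and constant $\eta<1$. Then $C_{mn}=(\delta_{mn}+\eta\,\delta_{m,-n})/2$, so that $L_{00}^2=(1+\eta)/2$ and $L_{nn}^2=(1-\eta^2)/2$ for $n\ge1$. This agrees with a direct evaluation of Eq. (5).

The absence of physical-sheet poles is not automatic in the representation of Refs. [1,2], which contains $[1-V_{\rm R}\Sigma]^{-1}$ with

$$V_{\rm R}=\sum_k\frac{g^{(k)}g^{(k)T}\,(s-s_0)}{(s-\widetilde M_k^2)(s_0-\widetilde M_k^2)},\qquad \widetilde M_k^2>s_0>0.\tag{14}$$

For $s<0$, the matrix $-V_{\rm R}$ is positive semidefinite and the self energy $\Sigma$ is diagonal and negative. Moreover, $\Sigma(0)=0$, while $\Sigma_{22}\to-\infty$ logarithmically as $s\to-\infty$. The largest eigenvalue of $(-\Sigma)^{1/2}(-V_{\rm R})(-\Sigma)^{1/2}$ therefore starts at zero and is at least $(V_{\rm R})_{22}\Sigma_{22}$, which diverges whenever a resonance couples to $\eta'K$. It must cross one, so $\det(1-V_{\rm R}\Sigma)$ has a spacelike zero. This Landau-type pole may be remote and need not affect the published fits.

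## 4 Application to τ decays

Equation (12) says nothing on the cut, where the $\tau$ data lie. There we consider rates

$$\mathcal B[F]=\int ds\,W\rho\,|F|^2,\tag{15}$$

with a continuous weight $W\ge0$ that vanishes for $s\ge\Lambda^2$. Define

$$r=\frac Ww,\qquad D=\max_s\frac{1-\eta^2}{2}\,r,\qquad E_n=\inf_p\max_\theta|rU-p|,\tag{16}$$

where $p$ runs over real linear combinations of the $z^k$ with $|k|<n$. Both $D$ and $E_n$ are fixed by the input.

The function $rU$ is real at $\theta=0$, where $U=-1$, and vanishes for $\theta\ge\theta_\Lambda$. Extended by complex conjugation, it is continuous on the whole circle. Fejér's theorem then gives $E_n\to0$, and Jackson's theorem gives $E_n=O(n^{-\gamma})$ if $rU$ is Hölder continuous with exponent $\gamma<1$.

**Truncation error.** *Every admissible $F$ obeys*

$$\mathcal B[F-F_N]\le(D+E_{2N})\sum_{n\ge N}c_n^2,\qquad \big|\mathcal B[F]-\mathcal B[F_N]\big|\le D+2E_N.\tag{17}$$

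The proof rests on the identity

$$|h|^2-\operatorname{Re}(U^*h^2)=|\phi|^2\big[(1-\eta)x^2+(1+\eta)y^2\big]=\frac{1-\eta^2}{2}\,|\phi|^2\left[\frac{2x^2}{1+\eta}+\frac{2y^2}{1-\eta}\right].\tag{18}$$

Multiplying by $r$ and integrating, we find

$$\mathcal B[F]=\langle rU,h^2\rangle+R[F],\qquad 0\le R[F]\le D\,\|F\|^2.\tag{19}$$

Unlike $|h|^2$, the function $h^2$ is analytic. It is integrable on the circle, and $\langle z^k,h^2\rangle$ is its $k$th Taylor coefficient, which vanishes for $k<0$.

Apply Eq. (19) first to $F-F_N$. Then $h^2$ vanishes to order $2N$, so any $p$ with $|k|<2N$ can be subtracted from $rU$ without changing the first term. That term is therefore at most $E_{2N}\langle h,h\rangle\le E_{2N}\|F-F_N\|^2$, which proves the first inequality.

For the second, let $h_N=\phi F_N$. The difference $h^2-h_N^2$ vanishes to order $N$, and its mean modulus on the circle is at most $2$. Hence $|\langle rU,h^2-h_N^2\rangle|\le2E_N$. Both $R[F]$ and $R[F_N]$ lie in $[0,D]$, and the claim follows.

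**Optimality.** *Let $\mathcal M$ be any family of trial functions whose bounded subsets are relatively compact in the norm $\mathcal B^{1/2}$. Then*

$$\sup_{F\ \rm admissible}\ \inf_{G\in\mathcal M}\ \mathcal B[F-G]\ \ge\ D.\tag{20}$$

This covers every finite linear expansion, and every resonance model that depends continuously on finitely many parameters in a compact range. By Eq. (17), the expansion (8) reaches this lower bound as $N\to\infty$.

For the proof, choose $s_*$ with $\eta(s_*)<1$ and $r(s_*)>0$. If there is none, $D=0$. Let $b$ be a smooth real bump supported in a small interval around $s_*$ on which $\eta<1$. Consider functions of the inelastic Omnès form [18],

$$G_\nu(s)=\frac{\Omega(s)}{\pi}\int dt\,\frac{b(t)\cos\nu t}{t-s}.\tag{21}$$

They are bounded and analytic, and they fall at least as fast as $1/s$.

On the upper rim, the Cauchy integral including its factor $1/\pi$ equals $2i$ times the positive-frequency part of $b(s)\cos\nu s$. Since the Fourier transform of $b$ is integrable, this is $i\,b(s)e^{i\nu s}+o(1)$ uniformly as $\nu\to\infty$. Its imaginary part is exactly $b(s)\cos\nu s$. Thus $y=|\Omega|\,b\cos\nu s$ and $x=-|\Omega|\,b\sin\nu s+o(1)$, and the Riemann–Lebesgue lemma gives

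$$\|G_\nu\|^2\to\int ds\,w\rho\,|\Omega|^2b^2\,\frac{2}{1-\eta^2},\qquad \mathcal B[G_\nu]\to\int ds\,W\rho\,|\Omega|^2b^2.\tag{22}$$

The admissible functions $\hat G_\nu=G_\nu/\|G_\nu\|$ tend weakly to zero. Consequently $\mathcal B[\hat G_\nu-G]-\mathcal B[\hat G_\nu]\to\mathcal B[G]\ge0$, uniformly for $G$ in a compact set. Only bounded $G$ can compete in the infimum, so the left-hand side of Eq. (20) is at least the ratio of the second limit in Eq. (22) to the first. Shrinking the bump turns this ratio into $\frac12(1-\eta^2)\,r$ at $s_*$. Taking the supremum over $s_*$ proves Eq. (20).

We can now compare with bounds that use only the elastic phase up to some $s_{\rm in}$ [8,9]. These correspond to Eq. (5) with $\Lambda^2$ replaced by $s_{\rm in}$, and they allow the functions $\Omega\,\zeta^jq(\zeta)$. Here $\zeta$ is Eq. (11) with the same replacement, and $q$ is a real polynomial.

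As $j\to\infty$, these functions tend to zero below $s_{\rm in}$. Above it they tend weakly to zero at fixed modulus. The ratio of $\mathcal B$ to the squared norm therefore tends to the average of $r$ over $s>s_{\rm in}$ with weight $w\rho|\Omega q|^2$. By the Fejér–Riesz theorem, $|q|^2$ can be concentrated near any such $s$. The preceding argument then gives Eq. (20) with $D$ replaced by

$$D_{\rm el}=\max_{s\ge s_{\rm in}}r\ \ge\ 2D.\tag{23}$$

At each energy, the inelastic data reduce the unavoidable error by the factor $(1-\eta^2)/2$.

## 5 Implications and results

### 5.1 Forward–backward asymmetry

For a given vector form factor, the numerator of the asymmetry is proportional to $\operatorname{Re}(f_0f_+^*)$. Its integral over a bin is a bounded linear functional $\mathcal A[F]$. With $\mathcal A_n=\mathcal A[\Phi_n]$ and the first $N$ coefficients known, its exact allowed range is

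$$\sum_{n<N}c_n\mathcal A_n\ \pm\ \Big[\Big(1-\sum_{n<N}c_n^2\Big)\sum_{n\ge N}\mathcal A_n^2\Big]^{1/2}.\tag{24}$$

The width tends to zero as $N\to\infty$, even for bins in the inelastic region. The normalization $f_0(0)$ fixes $c_0$, and the Callan–Treiman theorem adds one linear condition.

### 5.2 Branching ratio

Take $\Lambda\ge m_\tau$. From the decay rate in Ref. [2], the $S$-wave part of $\mathrm{BR}(\tau\to K_S\pi\nu_\tau)$ is Eq. (15) with

$$W(s)=\frac{4\pi\,\mathrm{BR}_e\,|V_{us}|^2S_{\rm EW}}{m_\tau^2\,s^2}\Big(1-\frac{s}{m_\tau^2}\Big)^2,\qquad s<m_\tau^2,\tag{25}$$

up to sub-percent radiative corrections. We use the electronic branching ratio $\mathrm{BR}_e=0.178$, together with $|V_{us}|=0.2243$, $S_{\rm EW}=1.0194$, and $m_\tau^2=3.157\,\mathrm{GeV}^2$ [2,19].

In perturbation theory [20], with $a=\alpha_s(Q)/\pi$,

$$\chi=\frac{3(m_s-m_u)^2}{16\pi^2Q^2}\Big(1+\tfrac{11}{3}a+14.2\,a^2+77.4\,a^3+512\,a^4\Big).\tag{26}$$

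At $Q=2$ GeV, the values $m_s-m_u=91.3$ MeV and $\alpha_s=0.30$ give $\chi=6.3\times10^{-5}$. We adopt $7\times10^{-5}$ to leave a margin for input errors and power corrections.

The ratio

$$r(s)=0.360\,\chi\,\frac{(s+Q^2)^3\,(1-s/m_\tau^2)^2}{m_\tau^2\,s^2}\tag{27}$$

decreases throughout the decay region. It equals $10.2\chi$ at the $K3\pi$ threshold, where inelasticity first becomes possible, $6.7\chi$ at $1\,\mathrm{GeV}^2$, and $0.64\chi$ at the $\eta'K$ threshold. This gives the following limiting errors.

| Scattering input | $D_{\rm el}$ or $D$ |
|---|---|
| Elastic phase up to $1\,\mathrm{GeV}^2$, the range used in Ref. [9] | $4.7\times10^{-4}$ |
| Elastic phase up to the $\eta'K$ threshold | $4.5\times10^{-5}$ |
| $\delta$ and $\eta$, with $\eta\ge0.97$ below that threshold and any $\eta$ above | $\le2.3\times10^{-5}$ |
| $\delta$ and $\eta$, with $\eta=1$ below that threshold and $\eta\ge0.9$ up to $m_\tau$ | $\le4.3\times10^{-6}$ |

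The third row uses $(1-0.97^2)\times10.2<0.64$. Its condition is met by the scattering fit of Ref. [2]. Unlike the second row, it does not require exact elasticity.

The third entry is about $0.5\%$ of the total branching ratio $4.35(10)\times10^{-3}$ of Ref. [1]. It limits the effect of all omitted channels and resonances that high-order coefficients cannot absorb. An actual fit must add $2E_N$ and the errors of the coefficients, the scattering input, and the $P$-wave.

### 5.3 CP asymmetry

The tensor-induced asymmetry is proportional to the imaginary part of the product of the conjugate vector and the tensor form factor [3]. Let $v$ and $v'$ be the production vectors of the two currents in the $P$-wave, whose elasticity is $\eta_1$. Both are invariant under the same projection $P$, so Eq. (4) gives

$$\operatorname{Im}(v_1^*v_1')=\tfrac12\sqrt{1-\eta_1^2}\,(v_+v_-'-v_-v_+').$$

The bracket is a projection of the area spanned by $v$ and $v'$. With the spectral functions $\sigma_V=v^\dagger v$, $\sigma_T=v'^\dagger v'$, and $\sigma_{VT}=v^\dagger v'$, which is real, it follows that

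$$|\operatorname{Im}(v_1^*v_1')|\le\tfrac12\sqrt{1-\eta_1^2}\,\sqrt{\sigma_V\sigma_T-\sigma_{VT}^2}.\tag{28}$$

Equality holds for two channels. This extends the elastic cancellation of Ref. [3] to all energies without a model for the tensor phase.

### 5.4 Pole extraction

On the sheet reached through the elastic cut, $F^{\rm II}=F/S_{11}$. A resonance at a simple zero $s_R$ of $S_{11}$ therefore has the residue

$$\operatorname{Res}F^{\rm II}=\frac{1}{S_{11}'(s_R)}\sum_{n\ge0}c_n\Phi_n(s_R).\tag{29}$$

The basis functions are evaluated on the physical sheet, where Eq. (12) applies. For $\sqrt{s_R}=(1408-180i)$ MeV [2] one has $|z(s_R)|=0.88$. Once a scattering analysis supplies $s_R$ and $S_{11}'(s_R)$, the coupling of the $K_0^*(1430)$ to the current follows with a geometrically decreasing error bound, and no Padé continuation of the form factor is needed.

## 6 Conclusion

Equation (8) describes exactly those scalar $\pi K$ form factors that are compatible with analyticity, unitarity, the sum rule, and a given $\pi K\to\pi K$ amplitude. It needs no choice of inelastic channels or resonances, and no extrapolation of the phase shift. Its truncation error on the cut is bounded, and the limiting value is optimal for this input. Further information, such as measured transition amplitudes and the analyticity of the other form factors, can narrow the allowed set.

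We have not evaluated $\Phi_n$ or $E_N$ from data, so the fitted branching ratio and residues of Refs. [1,2] are not updated here. Doing so requires the one-dimensional integrals (7) and finite matrix algebra, followed by a fit to the Belle or Belle II spectrum.
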